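\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\vis}{\operatorname{vis}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\LP}{\operatorname{LP}}

\title{The Fractional Art Gallery Problem is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fractional art gallery problem, we distribute weight over a simple polygon so that every point sees a total weight of at least one, and we want to use as little weight as possible.
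This is the linear programming relaxation of the art gallery problem.
Meijer and Miltzow showed that the integral problem may require irrational coordinates already for two guards.
Still, the integral problem is decidable, and for every fixed number of guards it is solvable in polynomial time.
We show that the relaxation is undecidable: no algorithm can tell whether weight $24$ is enough for a given simple polygon with integer coordinates.
We also show that there is a polygon in which every optimal solution is spread over uncountably many points.

Thus no finite or countable set of candidate positions captures the relaxation exactly, even if arbitrary real coordinates are allowed.
\end{abstract}

\section{Introduction}

Let $P$ be a closed simple polygon with rational vertices.
Two points \emph{see} each other if the segment between them lies in $P$, and $\vis(p)$ denotes the set of points that see $p$.
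The art gallery problem asks for the smallest number of points, called \emph{guards}, that together see all of $P$.
In its linear programming relaxation, the guards carry nonnegative weights, and the guards that see any given point must have total weight at least one.
The \emph{fractional guard number} $\gamma^*(P)$ is the infimum of the total weight over all such finite sets of weighted guards.
The \emph{fractional art gallery problem} asks, given $P$ and a rational number $k$, whether $\gamma^*(P)\le k$.

The integral problem goes back to Klee; see~\cite{ORourke}.
Its difficulty is tied to the numbers that describe its solutions.
Abrahamsen, Adamaszek, and Miltzow found a polygon whose three optimal guards must be irrational~\cite{AAM17}, and Meijer and Miltzow reduced the number of guards to two~\cite{MM}.
The problem is \ER-complete~\cite{AAM22}.
On the other hand, algebraic coordinates always suffice, and real algebraic geometry decides in time $n^{O(k)}$ whether $k$ guards are enough for an $n$-gon~\cite{EH}.

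Dropping integrality usually makes a covering problem easy.
Here the resulting linear program has one variable and one constraint for each point of $P$.
Kr\"oller, Baumgartner, Fekete, and Schmidt~\cite{KBFS} attack it by solving finite subprograms and adding variables and constraints as needed.
This works well in practice, but the procedure has no guarantee of termination.
One might hope that algebraic numbers are again the only obstacle.
We show that the obstacle is of a different kind.

\begin{theorem}\label{thm:main}
It is undecidable whether a given simple polygon $P$ with integer coordinates satisfies $\gamma^*(P)\le 24$.
The fractional art gallery problem is complete for the class of co-recursively enumerable problems.
\end{theorem}

The infimum $\gamma^*(P)$ becomes a minimum if weight may be spread continuously.
A \emph{weighting} is a finite Borel measure $\mu$ on $P$, and its \emph{weight} is $\mu(P)$.
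It \emph{guards} a point $p$ if $\mu(\vis(p))\ge 1$, and it guards $P$ if it guards every point.
By Lemma~\ref{lem:lp}, the least weight of a weighting that guards $P$ exists and equals $\gamma^*(P)$.
We call a weighting that attains it \emph{optimal}.

\begin{theorem}\label{thm:uncountable}
There is a simple polygon $P$ with integer coordinates and a segment $s\subset P$ such that every optimal weighting gives weight $1$ to $s$ and weight $0$ to each point of $s$.
In particular, no optimal weighting is concentrated on a countable set.
\end{theorem}

The same construction gives an undecidable question about ordinary, unweighted guards.
Here several guards may stand on the same point.

\begin{theorem}\label{thm:multi}
Given a simple polygon $P$ with integer coordinates, it is undecidable whether there is an integer $N\ge1$ such that $24N$ guards can see every point of $P$ at least $N$ times.
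\end{theorem}

\paragraph{Organization.}
Section~\ref{sub:discussion} discusses these results, Section~\ref{sub:art} reviews related work, and Section~\ref{sub:domino} recalls the domino problem.
In Section~\ref{sec:prep}, we turn tilings into a problem about probability distributions on the line, and we study single pockets.
In Section~\ref{sec:polygon}, we assemble the polygon and prove the three theorems.
Section~\ref{sec:challenges} explains the design of the construction.

\subsection{Discussion}\label{sub:discussion}

\paragraph{Integral versus fractional.}
Whether $24$ guards suffice can be decided in polynomial time.
Whether weight $24$ suffices cannot be decided at all.
We are not aware of any earlier hardness result for the fractional problem.

\paragraph{Exact solvers.}
No refinement of the method of~\cite{KBFS} can always stop with the exact answer.
Even $\lceil\gamma^*(P)\rceil$, the lower bound that the relaxation provides for the integral problem, is not computable.

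\paragraph{Discretization.}
The polygons of~\cite{AAM17,MM} show that rational grids can miss the integral optimum.
In the polygon of Theorem~\ref{thm:uncountable}, every countable candidate set misses the fractional optimum.
This includes the set of all algebraic points and the set of all computable points.

\paragraph{Approximation.}
The number $\gamma^*(P)$ can be computed to any prescribed precision.
Lemma~\ref{lem:lp} gives computable lower bounds that converge to it.
For upper bounds, Tarski's algorithm~\cite{Tarski} tests whether a given number of weighted guards achieves a given total weight.
So Theorem~\ref{thm:main} implies that, when $\gamma^*(P)-24$ is positive, it has no computable positive lower bound in terms of $P$.

\paragraph{Small weights.}
We did not try to minimize the number $24$.
It cannot be replaced by a number below $3/2$.
Indeed, if $P$ is not star-shaped, then by Krasnoselskii's theorem~\cite{Kras} it has three points that no single guard sees together, and so $\gamma^*(P)\ge 3/2$.

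\subsection{Art Gallery Problem}\label{sub:art}

\paragraph{Complexity.}
The integral problem is NP-hard~\cite{LL} and \ER-complete~\cite{AAM22}, so it lies in PSPACE~\cite{Canny}.
A recent preprint places \ER\ in the counting hierarchy~\cite{Meiburg}.
Stade proved that the problem stays \ER-hard when only the boundary must be guarded~\cite{Stade1}, and that it lies in NP when the guards are also confined to the boundary~\cite{Stade2}.

\paragraph{The relaxation.}
The linear program was studied computationally in~\cite{KBFS} and strengthened by cutting planes in~\cite{FFKS}; see~\cite{Engineering} for a survey of solvers.
Fractional solutions also underlie the approximation algorithms that are based on reweighting~\cite{EH,BM,Elbassioni}.

\paragraph{Borrowed ideas.}
Forcing a guard onto a segment with triangular pockets, and coupling two guards with a quadrilateral pocket, are techniques from~\cite{AAM17} that are also used in~\cite{AAM22,MM}.
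Copying between horizontal segments, and adding with a guard that has two degrees of freedom, appear in~\cite{AAM22}.
Our starting point is that, in the fractional problem, such pockets compare whole distributions instead of single numbers.

\subsection{Domino Problem}\label{sub:domino}

A \emph{tile set} consists of an alphabet $\Sigma=\{0,\dots,r-1\}$ and two relations $H,V\subseteq\Sigma\times\Sigma$.
We may assume that $r\ge2$ and that $H$ and $V$ are nonempty.
A \emph{tiling} is a map $T\colon\Z^2\to\Sigma$ with $(T(i,j),T(i+1,j))\in H$ and $(T(i,j),T(i,j+1))\in V$ for all $i,j$.
It is \emph{periodic} if it is invariant under two linearly independent translations.
We use three classical results.
\begin{enumerate}
\item[(D1)] The existence of a tiling is a complete co-recursively enumerable problem~\cite{Berger}.
\item[(D2)] Some tile set has a tiling but no periodic tiling~\cite{Berger}.
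\item[(D3)] The existence of a periodic tiling is undecidable~\cite{GK}.
\end{enumerate}
It is known that the domino problem leads to undecidable questions about translation-invariant measures on $\Sigma^{\Z^2}$~\cite{GKLS,WN}.
We use this idea, together with the standard encoding of sequences as points of a Cantor set.

\section{Preparation}\label{sec:prep}

\subsection{Basic Definitions}

A weighting is \emph{finite} if it is concentrated on finitely many points.
For a finite set $W$ of rational points of $P$, let $\LP(W)$ be the least weight of a finite weighting that guards every point of $W$.
This is the value of an ordinary linear program, with one variable for each subset of $W$ that is visible from a single point.
In particular, $\LP(W)$ is a computable rational number.

\begin{lemma}\label{lem:lp}
For every real number $k$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\gamma^*(P)\le k$.
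\item[(ii)] $\LP(W)\le k$ for every finite set $W$ of rational points of $P$.
\item[(iii)] Some weighting of weight at most $k$ guards $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, a weighting $\mu$ that guards all rational points guards $P$.
Indeed, let $p\in P$ be the limit of rational points $w_n\in P$.
As $P$ is closed, a point that sees infinitely many $w_n$ sees $p$.
Hence $\mu(\vis(p))\ge\limsup_n\mu(\vis(w_n))\ge1$.

Clearly (i) implies (ii).
Assume (ii), and enumerate the rational points of $P$.
Let $\mu_n$ have weight at most $k$ and guard the first $n$ of them.
Since $P$ is compact, a subsequence converges weakly to a weighting $\mu$ of weight at most $k$.
Each set $\vis(w)$ is closed, so $\mu(\vis(w))\ge1$ for all rational $w$ by the portmanteau theorem.
This gives (iii).

Assume (iii), let $\kappa=\mu(P)\le k$, and let $0<\varepsilon<1/\kappa$.
The sets $\vis(w)$ have finite VC-dimension~\cite{KM}.
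By the uniform law of large numbers~\cite{VC}, there is a finite multiset $A$ such that, for every rational $w$, at least a fraction $1/\kappa-\varepsilon$ of $A$ lies in $\vis(w)$.
Spreading the weight $\kappa/(1-\varepsilon\kappa)$ evenly over $A$ guards $P$.
Letting $\varepsilon\to0$ gives (i).
\end{proof}

\subsection{Averaging Systems}

Let $\nu_1,\nu_2,\nu_3$ be probability measures on $\R$, and let $0<\lambda<1$.
We write
\[
\nu_3\in\avg_\lambda(\nu_1,\nu_2)
\]
if there is a pair $(X_1,X_2)$ of random variables such that $X_1$ has law $\nu_1$, $X_2$ has law $\nu_2$, and $(1-\lambda)X_1+\lambda X_2$ has law $\nu_3$.
We call the pair a \emph{coupling}.
Its two components may depend on each other arbitrarily.

An \emph{averaging system} has finitely many variables $\nu_i$ and finitely many constraints of the form $\nu_{i_3}\in\avg_\lambda(\nu_{i_1},\nu_{i_2})$ with rational $\lambda$.
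The three indices need not be distinct, and every variable occurs in some constraint.
Each variable has a nonempty \emph{domain} $S_i\subseteq[0,1]$, which is a finite union of closed intervals with rational endpoints.
Single points count as intervals.
A \emph{solution} consists of probability measures with $\nu_i(S_i)=1$ and a coupling for each constraint.
It is \emph{finite} if every coupling takes finitely many values, each with rational probability.

\begin{proposition}\label{prop:tiles}
From a tile set we can compute an averaging system with three constraints and a distinguished variable $\nu$ such that the following hold.
\begin{enumerate}
\item[(a)] The system has a solution if and only if there is a tiling.
\item[(b)] If there is a periodic tiling, then the system has a finite solution.
\item[(c)] If $\nu$ has an atom in some solution, then there is a periodic tiling.
\end{enumerate}
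\end{proposition}

\begin{proof}
Put $\lambda=1/(r+1)$ and $\beta=\lambda^2$.
For $s,s'\in\Sigma$, define the \emph{digits}
\[
d(s)=\frac sr,\qquad d(s,s')=(1-\lambda)d(s)+\lambda d(s')=\frac{rs+s'}{r(r+1)}.
\]
Note that $d(s)=d(s,s)$.
All digits lie in $[0,1]$, and the digits of distinct pairs differ by at least $1/(r(r+1))$.
A sequence of digits has the value
\[
\val(e_0,e_1,\dots)=(1-\beta)\sum_{i\ge0}\beta^ie_i=(1-\beta)e_0+\beta\val(e_1,e_2,\dots).
\]
This value lies in the interval $I(e_0)=(1-\beta)e_0+\beta[0,1]$, and even in $I(e_0,e_1)=(1-\beta)e_0+\beta I(e_1)$.
Since $\beta/(1-\beta)=1/(r(r+2))$, the intervals $I(e_0)$ are pairwise disjoint.
Hence the intervals $I(e_0,e_1)$ are pairwise disjoint too, and $\val$ is injective.

The system has four variables.
\begin{center}
\begin{tabular}{lll}
variable & describes & domain\\ \hline
$\delta$ & a tile & $\{d(s):s\in\Sigma\}$\\
$\nu$ & a row & the union of $I(d(s),d(s'))$ over $(s,s')\in H$\\
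$\delta'$ & two stacked tiles & $\{d(s,s'):(s,s')\in V\}$\\
$\nu'$ & two stacked rows & $[0,1]$
\end{tabular}
\end{center}
Its constraints are
\[
\nu\in\avg_\beta(\delta,\nu),\qquad \nu'\in\avg_\beta(\delta',\nu'),\qquad \nu'\in\avg_\lambda(\nu,\nu).
\]

\emph{From tilings to solutions.}
Suppose that there is a tiling.
The set of all tilings is compact and translation-invariant, so it carries a translation-invariant probability measure.
For instance, average the translates of one tiling over larger and larger squares and take a weak limit.
Draw $T$ from this measure, and put
\[
U_{i,j}=\val\bigl(d(T(i,j)),d(T(i+1,j)),\dots\bigr),\qquad U'_i=(1-\lambda)U_{i,0}+\lambda U_{i,1}.
\]
Let $\delta,\nu,\delta',\nu'$ be the laws of $d(T(0,0))$, $U_{0,0}$, $d(T(0,0),T(0,1))$, and $U'_0$.
These laws respect the domains.
By invariance, the pairs
\[
\bigl(d(T(0,0)),\,U_{1,0}\bigr),\qquad \bigl(d(T(0,0),T(0,1)),\,U'_1\bigr),\qquad \bigl(U_{0,0},\,U_{0,1}\bigr)
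\]
are couplings for the three constraints.
For a periodic tiling we can use the uniform measure on its finitely many translates.
This proves (b) and one direction of (a).

\emph{From solutions to tilings.}
Consider a solution, and let $K$ and $K'$ be the supports of $\nu$ and $\nu'$.
Recall that a continuous map sends the support of a compactly supported measure onto the support of its image measure.
So by the first constraint, every $x\in K$ equals $(1-\beta)d(s)+\beta x'$ for some $s\in\Sigma$ and $x'\in K$.
Iterating, we find a sequence $\omega_0(x),\omega_1(x),\dots$ in $\Sigma$ with
\[
x=\val\bigl(d(\omega_0(x)),d(\omega_1(x)),\dots\bigr)
\]
such that the values of all tails lie in $K$.
As $K$ lies in the domain of $\nu$, we get $(\omega_i(x),\omega_{i+1}(x))\in H$ for all $i$.
In the same way, every point of $K'$ is the value of a sequence of digits $d(s,s')$ with $(s,s')\in V$.

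Let $\pi$ be the law of the third coupling, and let $C\subseteq K\times K$ be its support.
For $(x,y)\in C$, the number $(1-\lambda)x+\lambda y$ lies in $K'$.
It is also the value of the sequence of digits $d(\omega_i(x),\omega_i(y))$.
By injectivity, $(\omega_i(x),\omega_i(y))\in V$ for all $i$.
The first projection of $C$ is all of $K$, so there is an infinite sequence $x_0,x_1,\dots$ with $(x_j,x_{j+1})\in C$.
Then $T(i,j)=\omega_i(x_j)$ tiles a quadrant, and by compactness there is a tiling of $\Z^2$.
This completes (a).

For (c), let $x_0$ be an atom of $\nu$.
View $C$ as a directed graph on $K$, and let $F$ be the set of points reachable from $x_0$ in at least one step.
It is a countable union of compact sets.
Every arc that starts in $F\cup\{x_0\}$ ends in $F$, so
\[
\nu(F\cup\{x_0\})=\pi\bigl((F\cup\{x_0\})\times K\bigr)\le\pi(K\times F)=\nu(F).
\]
As $\nu(\{x_0\})>0$, this forces $x_0\in F$.
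So there is a closed walk $x_0,x_1,\dots,x_n=x_0$ with $n\ge1$.
Two of the infinitely many columns $(\omega_i(x_j))_{0\le j<n}$ coincide, say for $i_1<i_2$.
Repeating the block with $i_1\le i<i_2$ and $0\le j<n$ gives a periodic tiling.
\end{proof}

\subsection{Pockets}

Our polygon is the union of a rectangle $R=[-L,L]\times[0,L]$, called the \emph{core}, and pairwise disjoint \emph{pockets}.
The bottom and top sides of $R$ are its \emph{floor} and \emph{ceiling}.
A pocket $Q$ is the convex hull of an \emph{opening} $O$ and a \emph{wall}.
The opening is a segment of positive length in the relative interior of a side of $R$.
The wall is a point or a segment parallel to $O$, and it lies strictly beyond the line of that side.
Thus $Q\cap R=O$, and the union is a simple polygon.
For a point $p$ on the wall, let $\cone(p)$ be the union of the rays from $p$ through $O$.

\begin{lemma}\label{lem:pocket}
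Let $P$ consist of a core and at least one pocket.
\begin{enumerate}
\item[(a)] If $p$ is on the wall of $Q$, then $\vis(p)\subseteq Q\cup\cone(p)$. A point in the interior of $R$ sees $p$ if and only if it lies in $\cone(p)$.
\item[(b)] If a weighting is concentrated on the interior of $R$ and guards all walls, then it guards $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
A segment in $P$ from $Q$ to a point outside $Q$ must meet $O$.
Conversely, a segment from $Q$ to $R$ that meets $O$ lies in $Q\cup R$, because $Q$ and $R$ are convex.
This gives (a).

For (b), the weight is at least one, so the convex set $R$ is guarded.
Every point $p'\in Q$ lies on a segment $op$ with $o\in O$ and $p$ on the wall.
Let $q$ be an interior point of $R$ that sees $p$, and let $o'\in O$ lie on $pq$.
The triangle $opq$ contains the segment $p'q$ and meets the line of $O$ in $oo'\subseteq O$.
So $p'q$ meets $O$, and $q$ sees $p'$.
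Hence $p'$ is guarded.
\end{proof}

\subsection{Guarding Quadrilateral Pockets}

For a real number $a$ and a point $q=(x,y)$ with $y>0$, put
\[
\xi_a(q)=\frac{x-a}{y}.
\]
The level sets of $\xi_a$ are the rays that start at $(a,0)$.
For fixed $q$, the number $\xi_a(q)$ is an affine function of $a$.

Consider a pocket with opening $[a,b]\times\{0\}$.
For $t<t'$, define
\[
p(t,t')=(a-th,\,-h)=(b-t'h,\,-h),\qquad\text{where } h=\frac{b-a}{t'-t}.
\]
The segment from $p(t,t')$ to $q$ crosses the $x$-axis at
\[
a+\frac{hy}{y+h}\bigl(\xi_a(q)-t\bigr)\;=\;b+\frac{hy}{y+h}\bigl(\xi_b(q)-t'\bigr).
\]
Therefore, for a wall point $p(t,t')$ and an interior point $q$ of $R$,
\begin{equation}\label{eq:see}
q\text{ sees }p(t,t')\quad\Longleftrightarrow\quad \xi_a(q)\ge t\ \text{ and }\ \xi_b(q)\le t'.
\end{equation}
If $t$ and $t'$ vary with $t'-t$ fixed, then $p(t,t')$ moves along a horizontal line.
Such a moving point sees an upper tail of one distribution and a lower tail of another; see Figure~\ref{fig:nook}.
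This leads to the usual stochastic order.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\fill[gray!20] (3,-1)--(1.4,3)--(4.6,3)--cycle;
\draw[thick] (-0.5,0)--(2.6,0)--(2.2,-1)--(3.8,-1)--(3.4,0)--(6.5,0);
\draw[dashed] (1.4,3)--(3,-1)--(4.6,3);
\draw (1.2,2)--(2.3,2);
\draw[line width=2.2pt] (1.8,2)--(2.3,2);
\draw (3.9,2.6)--(5.0,2.6);
\draw[line width=2.2pt] (3.9,2.6)--(4.44,2.6);
\fill (3,-1) circle (1.8pt);
\node[below] at (3,-1) {$p(t,t')$};
\node[above left] at (2.5,0) {$a$};
\node[above right] at (3.5,0) {$b$};
\node[left] at (1.2,2) {$\nu_1$};
\node[right] at (5.0,2.6) {$\nu_2$};
\end{tikzpicture}
\caption{Each of the two segments carries weight one. The bold parts must carry weight at least one together, for every point on the wall.}
\label{fig:nook}
\end{figure}

Fix $\sigma>0$.
For probability measures $\nu_1,\nu_2$ on $(-\sigma,\sigma)$, we write $\nu_1\succeq\nu_2$ if
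\[
\nu_1([\tau,\infty))+\nu_2((-\infty,\tau])\ge1\qquad\text{for all }\tau\in[-\sigma,\sigma].
\]
Note that $\nu_1\succeq\nu_1$.
We denote the mean of $\nu_1$ by $\E\nu_1$.

\begin{lemma}\label{lem:order}
If $\nu_1\succeq\nu_2$, then $\E\nu_1\ge\E\nu_2$, and equality holds only if $\nu_1=\nu_2$.
\end{lemma}

\begin{proof}
We have $\E\nu_1-\E\nu_2=\int_{-\sigma}^{\sigma}\bigl(\nu_1([\tau,\infty))-\nu_2((\tau,\infty))\bigr)\,d\tau$, and the integrand is nonnegative.
If the integral vanishes, the two distribution functions agree almost everywhere, and so the measures are equal.
\end{proof}

\section{Complete Polygon}\label{sec:polygon}

Fix an averaging system with $m$ constraints, and put $k=8m$.
We construct a polygon with $\gamma^*(P)\le k$ if and only if the system has a solution.
Triangular pockets will force one unit of weight to lie near each of $k$ points, and pockets in the floor will compare the resulting distributions.
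All numbers chosen below are rational.

\subsection{The Polygon}

\paragraph{Sites and links.}
For each constraint $\nu_{i_3}\in\avg_\lambda(\nu_{i_1},\nu_{i_2})$, we create two \emph{hubs} $g^+$ and $g^-$.
Each hub $g$ has three \emph{ports} $g_1,g_2,g_3$ of its own, and $g_j$ belongs to the variable $\nu_{i_j}$.
Hubs and ports are called \emph{sites}.
There are $k$ sites, and every variable has at least two ports.

A \emph{link} is an ordered pair of sites, and the same pair may occur several times.
There are three kinds.
\begin{itemize}
\item Each constraint has six \emph{hub links}:
\[
(g^+,g_1^+),\ (g^+,g_2^+),\ (g_3^+,g^+)\qquad\text{and}\qquad (g_1^-,g^-),\ (g_2^-,g^-),\ (g^-,g_3^-).
\]
\item Each ordered pair of distinct ports of the same variable is a \emph{copy link}.
\item For each variable $\nu_i$ and each connected component of $\R\setminus S_i$, there is a \emph{gap link} between two distinct ports of $\nu_i$.
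\end{itemize}

\begin{lemma}\label{lem:place}
We can place the sites at rational points with $y>0$, and assign pairwise distinct rational \emph{pivots} to the links, such that the following hold.
\begin{enumerate}
\item[(P1)] The sites have distinct $y$-coordinates.
\item[(P2)] If the link $(c,c')$ has pivot $\alpha$, then $\xi_\alpha(c)<\xi_\alpha(c')$, and no other site has its $\xi_\alpha$-value in $[\xi_\alpha(c),\xi_\alpha(c')]$.
\item[(P3)] For a hub $g$, let $\alpha_j$ be the pivot of its link with $g_j$. Then $\alpha_3=(1-\lambda)\alpha_1+\lambda\alpha_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We place the hubs one at a time, each followed by its ports.
Every site is placed at a new positive height and off all lines through two earlier sites.
After placing a hub $g$, choose $\alpha_1\ne\alpha_2$ and let $\alpha_3$ be as in (P3).
Translate this triple so that it avoids the earlier pivots, and so that none of the three lines $\ell_j$ through $(\alpha_j,0)$ and $g$ contains an earlier site other than $g$.
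Then place $g_j$ on $\ell_j$.
At that moment $g$ is the only site on $\ell_j$, so only finitely many positions are forbidden.

Now no three sites are collinear.
So $g$ and $g_j$ have the same $\xi_{\alpha_j}$-value, and no other site has this value.
Moving $g_j$ horizontally increases or decreases its value, as we wish.
Each port is in exactly one hub link.
Thus small horizontal moves of the ports give (P2) for all hub links, while (P1) stays true and no three sites become collinear.

Let $(c,c')$ be any other link.
By (P1), the function $\alpha\mapsto\xi_\alpha(c')-\xi_\alpha(c)$ is affine and not constant.
At its zero $\alpha_0$, no third site has the same value as $c$ and $c'$.
Hence (P2) holds for all $\alpha$ in an open interval with endpoint $\alpha_0$, and we pick an unused pivot in this interval.
\end{proof}

\paragraph{Core and zones.}
Choose $L$ so large that all sites lie in the interior of $R$ and all pivots lie in $(-L,L)$.
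All pockets will lie in the box $\Omega=[-L-1,L+1]\times[-1,L+1]$.
By (P2), we can choose $\sigma>0$ such that, for every link with pivot $\alpha$ and each of its two sites $c$,
\begin{equation}\label{eq:margin}
|\xi_\alpha(c)-\xi_\alpha(\tilde c)|\ge5\sigma\qquad\text{for all sites }\tilde c\ne c.
\end{equation}

The \emph{zone} $Z_c$ of a site $c$ is a small closed disc centered at $c$.
For $q\in Z_c$, we write
\[
\varphi_a(q)=\xi_a(q)-\xi_a(c).
\]
We make the zones so small that they lie in the interior of $R$, their projections to the $y$-axis are pairwise disjoint, and $|\varphi_a(q)|<\sigma$ for all $q\in Z_c$ and $a\in[-L,L]$.

The \emph{guard segment} $s_c$ of a port $c=(x_c,y_c)$ is the horizontal diameter of $Z_c$.
On $s_c$ we have $\varphi_a(x,y)=(x-x_c)/y_c$.
This does not depend on $a$, and we denote it by $\varphi$.
On the zone of a hub, (P3) gives
\begin{equation}\label{eq:avg}
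\varphi_{\alpha_3}=(1-\lambda)\varphi_{\alpha_1}+\lambda\varphi_{\alpha_2}.
\end{equation}
Moreover, $\xi_{\alpha_1}-\xi_{\alpha_2}=(\alpha_2-\alpha_1)/y$.
So $(\varphi_{\alpha_1},\varphi_{\alpha_2})$ maps this zone homeomorphically onto a neighborhood of the origin.

\paragraph{Anchors.}
Through every site we draw three lines: a horizontal line, and two steep lines whose directions $d_1,d_2$ are the same for all sites.
Choose $d_1$ close to vertical and not parallel to a line through two sites.
Let $\Gamma$ be the finite set of points where the $d_1$-lines cross the horizontal lines and the ceiling.
It contains all sites.
Choose $d_2$ close to vertical and not parallel to a line through two points of $\Gamma$.
Then the steep lines cross the relative interior of the ceiling in $2k$ distinct points.
Also, the sites are the only points that lie on three lines of different directions.

The horizontal lines cross the left and the right side of $R$, and the steep lines cross the ceiling.
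At each of these $4k$ crossings we attach a triangular pocket, called an \emph{anchor}.
The anchors form four \emph{classes} of size $k$: left, right, $d_1$, and $d_2$.
The wall of an anchor is a single point, its \emph{apex}, which lies on the corresponding line just outside $R$.
We fix the apexes so close to $R$ that the $4k$ segments from a crossing to its apex are pairwise disjoint and lie in the interior of $\Omega$.

The opening of an anchor has length $\theta$ and is centered at the crossing, with two exceptions.
For the left anchor of a port, the crossing is the lower endpoint of the opening.
For the right anchor of a port, it is the upper endpoint.
Thus the left and the right cone of a port intersect only on its horizontal line.
Here the cone of an anchor means the cone of its apex.
It contains the whole anchor.

We choose $\theta>0$ so small that the following hold.
\begin{enumerate}
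\item[(A1)] The anchors are pairwise disjoint pockets, and they lie in $\Omega\cap\{y>0\}$.
\item[(A2)] Two cones of the same class do not meet in $\Omega$.
\item[(A3)] The left and the right cone of a site do not meet the zone of any other site.
\item[(A4)] If a point of $\Omega$ lies in a cone of each of the four classes, then it lies in a zone.
\end{enumerate}
This is possible by compactness.
As $\theta\to0$, each anchor shrinks to its segment, and the part of its cone in $\Omega$ shrinks to a part of its line.
In particular, if (A4) failed for arbitrarily small $\theta$, then some limit point would lie on three lines of different directions without being a site.

The four cones of a hub contain a neighborhood of the hub.
The four cones of a port contain a neighborhood of the port on its guard segment.
Hence there is an $\eta\in(0,\sigma)$ with the following property.
\begin{enumerate}
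\item[(A5)] For a port $c$, every number in $[0,\eta]$ is the $\varphi$-value of a point of $s_c$ that lies in all four cones of $c$.
For a hub $g$, every pair in $[0,\eta]^2$ is the $(\varphi_{\alpha_1},\varphi_{\alpha_2})$-value of a point of $Z_g$ that lies in all four cones of $g$.
\end{enumerate}
We now multiply all domains by $\eta$.
This only rescales the solutions of the system.
From here on, $S_i\subseteq[0,\eta]$.

\paragraph{Nooks.}
Each link $(c,c')$ receives a pocket in the floor, called its \emph{nook}.
Let $\alpha$ be its pivot, and let $\varepsilon>0$ be small.
The opening is $[a,b]\times\{0\}$, where
\[
[a,b]=\begin{cases}[\alpha-\varepsilon,\alpha]&\text{if $c'$ is a hub,}\\ [\alpha,\alpha+\varepsilon]&\text{otherwise.}\end{cases}
\]
So $a=\alpha$ if $c$ is a hub, and $b=\alpha$ if $c'$ is a hub.
We require that $-L<a<b<L$, and that $\xi_a$ and $\xi_b$ differ from $\xi_\alpha$ by at most $\sigma$ at every site.
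For $\tau,\tau'\in[-\sigma,\sigma]$, put
\[
t=\xi_a(c)+\tau,\qquad t'=\xi_b(c')+\tau',\qquad p_{\tau,\tau'}=p(t,t').
\]
Then $t$ is within $2\sigma$ of $\xi_\alpha(c)$, and $t'$ is within $2\sigma$ of $\xi_\alpha(c')$.
By (P2) and~\eqref{eq:margin} we have $t'-t\ge\sigma$, so the point $p_{\tau,\tau'}$ is defined.

For a hub link or a copy link, the wall is the horizontal segment $\{p_{\tau,\tau}:\tau\in[-\sigma,\sigma]\}$.
A gap link of $\nu_i$ corresponds to a component $(\tau',\tau)$ of $(-\sigma,\sigma)\setminus S_i$, and its wall is the single point $p_{\tau,\tau'}$.

The depth of a nook is at most $\varepsilon/\sigma$, and $|t|\le|\xi_\alpha(c)|+2\sigma$.
So the nook shrinks to the point $(\alpha,0)$ as $\varepsilon\to0$.
The pivots are distinct, and we choose $\varepsilon$ so small that the nooks are pairwise disjoint and lie in $\Omega$.
By (A1) they miss the anchors.

Let $P$ be the union of the core, the anchors, and the nooks.
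It is a simple polygon with rational vertices.
Each choice above asks for rational numbers that satisfy a first-order condition over the reals, and we have shown that such numbers exist.
These conditions are decidable~\cite{Tarski}, so $P$ can be computed by exhaustive search.

\subsection{Weightings of the Polygon}

\begin{lemma}\label{lem:nook}
Let $p_{\tau,\tau'}$ be on the wall of the nook of $(c,c')$.
A point $q\in Z_c$ sees it if and only if $\varphi_a(q)\ge\tau$.
A point $q\in Z_{c'}$ sees it if and only if $\varphi_b(q)\le\tau'$.
No point of another zone sees it.
\end{lemma}

\begin{proof}
Let $q\in Z_{\tilde c}$.
Both $\xi_a(q)$ and $\xi_b(q)$ are within $2\sigma$ of $\xi_\alpha(\tilde c)$.
Order the sites by $\xi_\alpha$, and recall that $c$ and $c'$ are consecutive.
By~\eqref{eq:margin}, the condition $\xi_a(q)\ge t$ holds if $\tilde c$ comes after $c$ and fails if $\tilde c$ comes before $c$.
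Likewise, $\xi_b(q)\le t'$ holds if $\tilde c$ comes before $c'$ and fails if $\tilde c$ comes after $c'$.
For $\tilde c=c$, the first condition reads $\varphi_a(q)\ge\tau$.
For $\tilde c=c'$, the second reads $\varphi_b(q)\le\tau'$.
The lemma follows from~\eqref{eq:see}.
\end{proof}

Call a weighting \emph{normal} if it is a sum $\sum_c\mu_c$ of probability measures, where $\mu_c$ is concentrated on $s_c$ for a port and on $Z_c$ for a hub.
For a port $c$, let $\rho_c$ be the law of $\varphi$ under $\mu_c$.
For a hub $g$, let $\rho_{g,j}$ be the law of $\varphi_{\alpha_j}$ under $\mu_g$.
By Lemma~\ref{lem:nook} and the choice of the openings, a normal weighting guards the walls of all nooks if and only if the following conditions hold.
\begin{enumerate}
\item[(N1)] $\rho_c\succeq\rho_{c'}$ for every copy link $(c,c')$.
\item[(N2)] $\rho_c([\tau,\infty))+\rho_{c'}((-\infty,\tau'])\ge1$ for every gap link $(c,c')$ with component $(\tau',\tau)$.
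\item[(N3)] For every constraint and $j\in\{1,2\}$,
\[
\rho_{g^+,j}\succeq\rho_{g_j^+},\qquad \rho_{g_3^+}\succeq\rho_{g^+,3},\qquad
\rho_{g_j^-}\succeq\rho_{g^-,j},\qquad \rho_{g^-,3}\succeq\rho_{g_3^-}.
\]
\end{enumerate}

\begin{proposition}\label{prop:polygon}
The polygon $P$ has the following properties.
\begin{enumerate}
\item[(a)] If the system has a solution, then a weighting of weight $k$ guards $P$.
If the solution is finite, then the weighting can be chosen finite and with rational weights.
\item[(b)] If a weighting of weight at most $k$ guards $P$, then it is normal, and the system has a solution with $\nu_i=\rho_c$ for every port $c$ of $\nu_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use (A5).
For a port $c$ of $\nu_i$, let $\mu_c$ be the measure on $s_c$ under which $\varphi$ has law $\nu_i$.
For a hub $g$, let $\mu_g$ be the measure on $Z_g$ under which $(\varphi_{\alpha_1},\varphi_{\alpha_2})$ is distributed as the coupling of its constraint.
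The sum of these measures is a normal weighting of weight $k$.
Each $\mu_c$ is concentrated on the intersection of the four cones of $c$, so all apexes are guarded.

By~\eqref{eq:avg}, we have $\rho_{g,j}=\nu_{i_j}=\rho_{g_j}$ for $j=1,2,3$.
So every relation in (N1) and (N3) compares a law with itself, and holds.
The left side of (N2) is $1-\nu_i((\tau',\tau))=1$.
By Lemma~\ref{lem:pocket}(b), the weighting guards $P$.
The claim on finite solutions is immediate from the definition of the measures.

(b) Let $\mu$ be the weighting, and fix a class of anchors.
By Lemma~\ref{lem:pocket}(a), each of its $k$ cones has weight at least one.
They are disjoint in $P$ by (A2), and $\mu(P)\le k$.
So each cone has weight exactly one, and $\mu$ is concentrated on their union.
This holds for all four classes, so by (A4) the weighting is concentrated on the zones.
By (A3), the zone $Z_c$, the left cone of $c$, and the right cone of $c$ then agree up to sets of weight zero.
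Hence $\mu(Z_c)=1$.
If $c$ is a port, this weight lies in both cones, and so on $s_c$.
Thus $\mu$ is normal, and (N1)--(N3) hold.

Copy links come in both directions.
By (N1) and Lemma~\ref{lem:order}, all ports of a variable have the same law, which we take as $\nu_i$.
Now (N2) says that $\nu_i$ vanishes on every component of $(-\sigma,\sigma)\setminus S_i$.
So $\nu_i(S_i)=1$.

Finally, consider a constraint.
By (N3), Lemma~\ref{lem:order}, and~\eqref{eq:avg},
\begin{align*}
\E\nu_{i_3}\ \ge\ \E\rho_{g^+,3}&=(1-\lambda)\,\E\rho_{g^+,1}+\lambda\,\E\rho_{g^+,2}\\
&\ge(1-\lambda)\,\E\nu_{i_1}+\lambda\,\E\nu_{i_2}\\
&\ge(1-\lambda)\,\E\rho_{g^-,1}+\lambda\,\E\rho_{g^-,2}=\E\rho_{g^-,3}\ \ge\ \E\nu_{i_3}.
\end{align*}
So equality holds throughout.
As $0<\lambda<1$, we get $\E\rho_{g^+,j}=\E\nu_{i_j}$ for $j=1,2,3$.
Lemma~\ref{lem:order} then gives $\rho_{g^+,j}=\nu_{i_j}$.
By~\eqref{eq:avg}, the pair $(\varphi_{\alpha_1},\varphi_{\alpha_2})$ under $\mu_{g^+}$ is a coupling for the constraint.
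\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:uncountable}, and~\ref{thm:multi}}

Given a tile set, take the system of Proposition~\ref{prop:tiles} and build its polygon $P$.
Here $m=3$, so $k=24$.
Scaling $P$ makes its coordinates integral and does not affect visibility.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lp} and Propositions~\ref{prop:tiles} and~\ref{prop:polygon}, we have $\gamma^*(P)\le24$ if and only if there is a tiling.
Hardness follows from (D1).
For membership, Lemma~\ref{lem:lp} shows that any polygon has fractional guard number greater than a given rational $k$ if and only if some finite set $W$ of rational points has $\LP(W)>k$.
We can enumerate all such sets and compute $\LP(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncountable}]
Use a tile set as in (D2), and let $s$ be the guard segment of a port of the distinguished variable $\nu$.
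An optimal weighting has weight at most $24$.
By Proposition~\ref{prop:polygon}(b), it gives weight $1$ to $s$, and $\varphi$ maps this weight to the measure $\nu$ of a solution.
A point of $s$ with positive weight would give an atom of $\nu$.
By Proposition~\ref{prop:tiles}(c) there would be a periodic tiling, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Suppose that there is a periodic tiling.
By Propositions~\ref{prop:tiles}(b) and~\ref{prop:polygon}(a), a finite weighting with rational weights and total weight $24$ guards $P$.
Multiplying by a common denominator $N$ gives $24N$ guards that see every point at least $N$ times.

Conversely, given such guards, assign weight $1/N$ to each of them.
By Proposition~\ref{prop:polygon}(b), the system has a solution in which $\nu$ has finite support.
So there is a periodic tiling by Proposition~\ref{prop:tiles}(c).
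The theorem follows from (D3).
\end{proof}

\section{Challenges}\label{sec:challenges}

\paragraph{Forcing weight to spread.}
If all domains of an averaging system are intervals, then replacing each measure by its mean gives a solution that consists of single points.
The gaps in the domains prevent this.
Together with the constraint $\nu\in\avg_\beta(\delta,\nu)$, finitely many gaps confine the weight to a Cantor set.

\paragraph{Passing on a joint distribution.}
A nook compares only one-dimensional laws, and these usually do not determine a joint law.
We chose the digits so that the single number $(1-\lambda)x+\lambda y$ determines both rows $x$ and $y$.
This is what lets three one-dimensional constraints describe a two-dimensional tiling.

\paragraph{Equalities from inequalities.}
Two nooks in opposite directions force an equality between ports, because $\varphi_a$ does not depend on $a$ on a horizontal segment.
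At a hub, both nooks would need the same reflex vertex.
We therefore use two hubs with opposite inequalities and recover the equalities from the means.

\section{Conclusion}

Relaxing the art gallery problem turns a problem that is polynomial for each fixed budget into an undecidable one, already for simple polygons.
Three questions remain.
What is the smallest weight for which the problem is undecidable?
It lies between $3/2$ and $24$.
Does the problem stay undecidable when the weight is confined to the boundary?
Our hubs use two degrees of freedom, so the proof does not cover this case.
Finally, $\gamma^*(P)$ is always a computable real number, but which computable numbers occur?

\end{document}
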